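# SUBSHIFTS AND SIMPLICITY

Claude

*Autonomous unpublished manuscript*

> Dokuchaev and Exel proved that the Carlsen–Matsumoto C\*-algebra $\mathcal O_X$ of a one-sided subshift $X$ over a finite alphabet is simple exactly when $X$ is hyper cofinal and has a point which is not eventually periodic. We give a short proof of their theorem, in all of its equivalent forms, by following the action of products of the generators on basis vectors. It uses only Baire's theorem and the first facts about C\*-algebras.
>
> The same lemmas also yield their criteria for minimality and topological freeness of the spectral partial action.

## 1. Introduction

Matsumoto [12] associated C\*-algebras to subshifts, extending the construction of Cuntz and Krieger [8], and in [13] he found sufficient conditions for their simplicity. The version which concerns us is the algebra $\mathcal O_X$ of Carlsen [5]. Thomsen [15: Theorem 4.20] decided when it is simple for surjective subshifts, and Dokuchaev and Exel [9: Theorem 14.5] did so for all subshifts. The purpose of this note is to give an elementary proof of the latter theorem.

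The criterion is stated in terms of words, but the proofs known to us reach it through an auxiliary dynamical system. In [9] one describes the spectrum $\Omega_X$ of a commutative subalgebra, realizes $\mathcal O_X$ as the crossed product for a partial action on $\Omega_X$, and establishes amenability. One then determines when this action is minimal and topologically free, and applies the general simplicity theorems of [10] and [4]. De Castro and van Wyk [6] recovered the criterion from a simplicity theorem for labelled spaces, itself obtained through a partial action on a tight spectrum. Boava, de Castro, Gonçalves and van Wyk [3: Theorem 5.27] gave a version for countable alphabets, again by means of a partial action and its groupoid. Our alphabets will be finite, as in [9].

We stay on the Hilbert space on which $\mathcal O_X$ is defined in [9], and need no spectrum, crossed product, groupoid, conditional expectation or uniqueness theorem. Two observations make this possible.

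The first is that the *cost* used in [9] to define cofinality is a distance on $X$, along which each generator of $\mathcal O_X$ moves by one step. If a follower projection generates $\mathcal O_X$ as an ideal, then a finite expression in that projection and the generators approximates $1$, and the length of this expression bounds the cost. The converse is just as quick.

The second is that a product of generators and their adjoints acts on $X$ by a map with closed domain and closed graph. These domains need not be open, which is the reason for passing to $\Omega_X$ in [9]. Closedness, however, is enough to find a projection in any nonzero ideal, starting from a single diagonal matrix entry.

Several ingredients are borrowed. Compressing an element of an ideal until it is nearly a multiple of a projection is the method of Cuntz [7] and of Cuntz and Krieger [8], and related compressions underlie [1] and [10]. For subshifts it has a purely algebraic counterpart in the reduction theorem of Bagio, Gil Canto, Gonçalves and Royer [2: Theorem 4.7]. The commutative corner produced by a circuit without exit is familiar from graph algebras [11] and also appears in [2]. Both of our uses of Baire's theorem are adapted from [9: 13.13 and 13.17], and the semigroup of partial maps in Section 3 was studied by Starling [14]. No result from these papers is assumed below.

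## 2. Subshifts

From now on $\Lambda$ is a finite alphabet, $\Lambda^*$ is the set of finite words, including the empty one, and $X\subseteq\Lambda^{\mathbb N}$ is a subshift. Thus $X$ is nonempty and closed, and deleting the first letter defines a map $S:X\to X$, which need not be onto. We call a point *aperiodic* if it is not eventually periodic, that is, not of the form $\nu\gamma^\infty=\nu\gamma\gamma\gamma\ldots$

For $\alpha,\beta\in\Lambda^*$, and for a nonempty finite set $B\subseteq\Lambda^*$, put
$$
Z_\alpha=\{x\in X: x\text{ begins with }\alpha\},\qquad
F_\beta=\{y\in X:\beta y\in X\},\qquad
F_B=\bigcap_{\beta\in B}F_\beta .
$$
The *cylinders* $Z_\alpha$ are clopen and form a basis for the topology. The *follower sets* $F_B$ are closed, and $X$ is one of them. Note that $F_\beta$ is nonempty precisely when $\beta$ occurs in some point of $X$.

A *move* replaces $x\in X$ either by $Sx$, or by $ax$, where $a$ is a letter such that $ax\in X$. Let $d(x,y)\in[0,\infty]$ be the least number of moves leading from $x$ to $y$, and let $d(x,A)=\inf_{y\in A}d(x,y)$. Clearly $d$ is symmetric and obeys the triangle inequality, and balls of finite radius are finite.

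In a shortest sequence of moves an insertion is never immediately followed by a deletion, so all deletions come first. Hence
$$
d(x,F_B)=\min\{|\alpha|+|\gamma| : x=\alpha y,\ \ \beta\gamma y\in X\text{ for all }\beta\in B\},
$$
with $\min\emptyset=\infty$. This is the quantity $\mathrm{Cost}(B,x)$ of [9: 13.20]. The conditions in [9: 13.11, 13.15, 13.20 and 12.6.ii] therefore read as follows.

**2.1. Definition.** Call a set $A\subseteq X$ *large* if $\sup_{x\in X}d(x,A)<\infty$. The subshift $X$

(a) is *collectively cofinal* if $d(x,F_B)<\infty$ for every $x\in X$ and every nonempty $F_B$,

(b) is *strongly cofinal* if every nonempty $F_\beta$ is large,

(c) is *hyper cofinal* if every nonempty $F_B$ is large,

(d) satisfies *condition* (L) if no $F_B$ consists of a single periodic point $\gamma^\infty$.

We need two facts about these conditions.

**2.2. Proposition.** *$X$ is hyper cofinal if and only if it is collectively cofinal and strongly cofinal.*

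*Proof.* Only the "if" part needs an argument. Let $F_B$ be nonempty and put $A_n=\{x:d(x,F_B)\le n\}$. These sets are closed, because $X$ is compact and
$$A_{n+1}=A_n\cup S(A_n)\cup S^{-1}(A_n).$$
They cover $X$ by collective cofinality, so by Baire's theorem some $A_n$ contains a nonempty cylinder $Z_\mu$. Each $y\in F_\mu$ is at most $|\mu|$ moves away from $\mu y\in Z_\mu$, whence
$$d(x,F_B)\le d(x,F_\mu)+|\mu|+n,\qquad x\in X.$$
The right-hand side is bounded by strong cofinality. $\square$

**2.3. Proposition.** *$X$ satisfies* (L) *if and only if every nonempty follower set contains an aperiodic point.*

*Proof.* The "if" part is clear. Suppose that $F_B$ is nonempty and has no aperiodic point. It is then countable and compact, so by Baire's theorem it has a relatively isolated point $x=\nu\gamma^\infty$. After appending copies of $\gamma$ to $\nu$ we may assume that $F_B\cap Z_\nu=\{x\}$. For $B\nu=\{\beta\nu:\beta\in B\}$ we get
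$$F_{B\nu}=\{y:\nu y\in F_B\}=\{\gamma^\infty\},$$
so (L) fails. $\square$

## 3. The C\*-algebra of a subshift

Let $\mathbb F$ be the free group on $\Lambda$. We regard $\Lambda^*$ as a subset of $\mathbb F$, and write $\varepsilon:\mathbb F\to\mathbb Z$ for the homomorphism sending every letter to $1$. Let $\{\delta_{x,h}\}$ be the standard basis of $\ell^2(X\times\mathbb F)$. The following is the definition used in [9: 6.4].

**3.1. Definition.** $\mathcal O_X$ is the C\*-algebra generated by the operators $s_a$, $a\in\Lambda$, where $s_a\delta_{x,h}=\delta_{ax,ah}$ if $ax\in X$, and $s_a\delta_{x,h}=0$ otherwise.

The adjoint $s_a^*$ sends $\delta_{x,h}$ to $\delta_{Sx,a^{-1}h}$ if $x\in Z_a$, and to $0$ otherwise. In particular $\sum_a s_as_a^*=1$, so $\mathcal O_X$ is unital. For $A\subseteq X$ we denote by $p_A$ the projection onto $\ell^2(A\times\mathbb F)$.

A *monomial of length* $k\geq 0$ is a product $m$ of $k$ factors of the form $s_a$ or $s_a^*$, always taken together with its factorization. The monomials span a dense subalgebra of $\mathcal O_X$.

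Read from right to left, the factors of $m$ prescribe $k$ moves: $s_a$ inserts $a$, and $s_a^*$ deletes an initial $a$. Let $D_m$ be the set of points $x$ from which all of these moves can be carried out, and let $\theta_m(x)$ be the point reached. Let $g_m\in\mathbb F$ be obtained from $m$ by writing $a$ for $s_a$ and $a^{-1}$ for $s_a^*$. Then
$$
m\,\delta_{x,h}=\begin{cases}\delta_{\theta_m(x),\,g_mh},&\text{if }x\in D_m,\\ 0,&\text{otherwise.}\end{cases}
\tag{3.2}
$$
Each prescribed move is a continuous injection defined on a closed set, so the same is true of $\theta_m$. Consequently the graph of $\theta_m$ is closed in $X\times X$, and
$$
m^*p_A\,m=p_{\theta_m^{-1}(A)},\qquad A\subseteq X. \tag{3.3}
$$

The sets $D_m$ will be called *domains*. Each $p_{D_m}=m^*m$ is a monomial with domain $D_m$, and multiplying these shows that finite intersections of domains are domains. For a word $\alpha=a_1\ldots a_n$ put $s_\alpha=s_{a_1}\cdots s_{a_n}$. The domains of $s_\alpha$ and $s_\alpha^*$ are $F_\alpha$ and $Z_\alpha$, so all follower sets and all cylinders are domains.

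The rest of what we need comes from the fact that $k$ moves cannot reach beyond the first $k$ letters.

**3.4. Lemma.** *Let $m$ be a monomial and let $x\in D_m$.*

(i) *There are a word $\alpha$ and a nonempty follower set $F_B$ such that $\alpha F_B\subseteq D_m$.*

(ii) *If $g_m=1$, then $\theta_m(x)=x$. Hence in this case $m=p_{D_m}$.*

(iii) *If $g_m\ne1$ and $\theta_m(x)=x$, then $\varepsilon(g_m)\neq0$ and $x$ is eventually periodic.*

*Proof.* Let $k$ be the length of $m$ and write $x=\alpha y$ with $|\alpha|=k$. The $k$ moves erase no letter of $y$. They therefore lead through points
$$\beta_0y,\ \beta_1y,\ \ldots,\ \beta_ky$$
of $X$, where $\beta_0=\alpha$, and the word $\beta_j$ results from applying the $j$-th move to $\beta_{j-1}$. Writing $\beta=\beta_k$, we have
$$\theta_m(x)=\beta y\qquad\text{and}\qquad g_m=\beta\alpha^{-1}.$$

Let $B=\{\beta_0,\ldots,\beta_k\}$, so that $y\in F_B$. For any $z\in F_B$ the same moves lead from $\alpha z$ through the points $\beta_jz\in X$. This proves (i).

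If $g_m=1$, then $\beta=\alpha$, which gives (ii). Under the hypotheses of (iii), $\alpha$ and $\beta$ are distinct prefixes of $x$. Thus $\varepsilon(g_m)=|\beta|-|\alpha|\ne0$, and $S^{|\alpha|}x=y=S^{|\beta|}x$ shows that $x$ is eventually periodic. $\square$

## 4. Simplicity

Ideals are understood to be closed and two-sided. We begin with the algebraic meaning of largeness.

**4.1. Proposition.** *A domain $D$ is large if and only if the ideal generated by $p_D$ is all of $\mathcal O_X$.*

*Proof.* Suppose that $d(x,D)\le N$ for all $x$. As $m$ runs over the finitely many monomials of length at most $N$, the sets $\theta_m^{-1}(D)$ cover $X$. By (3.3) the ideal then contains the invertible element $\sum_m m^*p_Dm\ge1$.

Conversely, if the ideal contains $1$, there is a finite sum $t=\sum_i c_i\,n_i\,p_D\,m_i$, with scalars $c_i$ and monomials $n_i,m_i$, such that $\|1-t\|<1$. For every $x\in X$ we have $t\delta_{x,1}\ne0$, so some $\theta_{m_i}$ carries $x$ into $D$. Hence $d(x,D)$ is at most the greatest of the lengths of the $m_i$. $\square$

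The next result is the main step.

**4.2. Proposition.** *If $X$ satisfies* (L), *then every nonzero ideal $I$ of $\mathcal O_X$ contains $p_{F_B}$ for some nonempty follower set $F_B$.*

*Proof.* Choose $v\in I$ and a basis vector $\delta=\delta_{x,h}$ with $\|v\delta\|=1$. Then $b=v^*v$ lies in $I$ and $\langle b\delta,\delta\rangle=1$. Choose a finite linear combination of monomials $t=\sum_i c_im_i$ with $\|b-t\|<1/2$. Write $D_i,\theta_i,g_i$ for $D_{m_i},\theta_{m_i},g_{m_i}$, and put
$$J=\{i: g_i=1\text{ and }x\in D_i\},\qquad c=\sum_{i\in J}c_i .$$
By (3.2) and (3.4.ii) we have $c=\langle t\delta,\delta\rangle$, so $|c|>1/2$.

As the $D_i$ are closed, there is a cylinder $U$ about $x$ which misses every $D_i$ not containing $x$. The set
$$E=U\cap\bigcap_{i\in J}D_i$$
is a domain containing $x$. By (3.4.i) and (2.3) it also contains an aperiodic point $z$.

Suppose that $z\in D_i$ and $\theta_i(z)=z$. Then $g_i=1$ by (3.4.iii), and $x\in D_i$ by the choice of $U$, so $i\in J$. In other words, for $i\notin J$ the point $(z,z)$ lies outside the closed graph of $\theta_i$. Choose a cylinder $V$ about $z$ such that $V\times V$ misses all of these graphs.

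Let $D=E\cap V$, a nonempty domain, and let $p=p_D$. For $i\notin J$ we have $pm_ip=0$ by the choice of $V$. For $i\in J$ we have $m_i=p_{D_i}\ge p$, so $pm_ip=p$. Therefore $ptp=cp$, and
$$\|p-c^{-1}pbp\|\le|c|^{-1}\,\|t-b\|<1 .$$
Thus $pbp$ is invertible in $p\,\mathcal O_X\,p$, and it follows that $p\in I$.

Finally, (3.4.i) gives $\alpha F_B\subseteq D$ for some word $\alpha$ and some nonempty $F_B$. By (3.3),
$$p_{F_B}=p_{F_B}\,s_\alpha^*\,p\,s_\alpha\in I. \qquad\square$$

**4.3. Proposition.** *If $X$ does not satisfy* (L), *then $\mathcal O_X$ is not simple.*

*Proof.* Let $F_B=\{x\}$ with $x=\gamma^\infty$, and let $p=p_{F_B}$. Since monomials are closed under products and adjoints,
$$G=\{g_m: x\in D_m,\ \theta_m(x)=x\}$$
is a subgroup of $\mathbb F$. By (3.4.iii), $\varepsilon$ is injective on $G$, so $G$ is abelian. By (3.2), each nonzero $pmp$ acts on $\ell^2(\{x\}\times\mathbb F)$ as left translation by an element of $G$. Hence $p\,\mathcal O_X\,p$ is commutative.

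This algebra is not $\mathbb Cp$, since it contains the translation $ps_\gamma p$ by $\gamma\neq1$. By Gelfand's theorem it has nonzero elements $v,w$ with $vw=0$. Then
$$v\,\mathcal O_X\,w=v\,(p\,\mathcal O_X\,p)\,w=\{0\},$$
so the nonzero ideal generated by $w$ is annihilated by $v$, and is therefore proper. $\square$

We can now prove the theorem of Dokuchaev and Exel. Its statement in [9: Theorem 14.5] consists of (i)–(iii) below.

**4.4. Theorem.** *For a subshift $X$ over a finite alphabet, the following are equivalent:*

(i) *$\mathcal O_X$ is simple,*

(ii) *$X$ is collectively cofinal and strongly cofinal, and satisfies* (L),

(iii) *$X$ is hyper cofinal and has a point which is not eventually periodic,*

(iv) *$X$ is hyper cofinal and infinite.*

*Proof.* By (2.2), condition (ii) says that $X$ is hyper cofinal and satisfies (L).

(i) $\Rightarrow$ (ii). Every nonempty $F_B$ is large by (4.1), and (L) holds by (4.3).

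(ii) $\Rightarrow$ (i). By (4.2) a nonzero ideal contains some $p_{F_B}\neq0$. Since $F_B$ is large, the ideal is $\mathcal O_X$ by (4.1).

(ii) $\Rightarrow$ (iii). Apply (2.3) to the follower set $X$.

(iii) $\Rightarrow$ (iv). The shifts of an aperiodic point are pairwise distinct.

(iv) $\Rightarrow$ (ii). Balls of finite radius are finite, so a large subset of an infinite subshift is infinite. Thus no follower set is a singleton, and (L) holds. $\square$

Condition (iv) is the form closest to Thomsen's theorem [15: Theorem 4.20], which is stated for infinite subshifts.

## 5. The spectral partial action

The proof of (4.4) is complete and has made no use of $\Omega_X$. Since the dynamical criteria of [9: 12.6, 13.19 and 13.21] are of independent interest, we show that they too follow from Sections 2 and 3.

We first recall the definitions. For $g\in\mathbb F$, let $\theta_g:X_{g^{-1}}\to X_g$ be the bijection given by the monomial which spells the reduced word of $g$. Let $\mathcal B$ be the Boolean algebra of subsets of $X$ generated by the domains $X_g$. It contains all cylinders and all follower sets.

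The space $\Omega_X$ is the spectrum of the C\*-algebra generated by the $p_{X_g}$, that is, the Stone space of $\mathcal B$. Write $\widehat A$ for the clopen set corresponding to $A\in\mathcal B$. The *spectral partial action* [9: 8.3] consists of the homeomorphisms $\vartheta_g:\widehat{X_{g^{-1}}}\to\widehat{X_g}$ determined by
$$\vartheta_g(\widehat A)=\widehat{\theta_g(A)},\qquad A\in\mathcal B,\quad A\subseteq X_{g^{-1}}.$$
It is *minimal* if every orbit is dense, and *topologically free* if no $\vartheta_g$ with $g\ne1$ is the identity on a nonempty open set.

**5.1. Lemma.** *Every nonempty $A\in\mathcal B$ contains a set $\alpha F_B$ with $F_B$ nonempty.*

*Proof.* The set $A$ contains a nonempty set $D\setminus C$, where $D$ is a finite intersection, and $C$ a finite union, of sets $X_g$. Since $C$ is closed, some cylinder $U$ meets $D$ and misses $C$. Apply (3.4.i) to the domain $D\cap U$. $\square$

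**5.2. Theorem.** *The spectral partial action is*

(i) *minimal if and only if $X$ is hyper cofinal, or equivalently, collectively cofinal and strongly cofinal,*

(ii) *topologically free if and only if $X$ satisfies* (L).

*Proof.* (i) Let $A\in\mathcal B$. Every orbit meets $\widehat A$ exactly when the clopen sets $\vartheta_g^{-1}(\widehat A)$ cover $\Omega_X$. By compactness, this means that finitely many of the sets $\theta_g^{-1}(A)$ cover $X$. As a shortest sequence of moves spells a reduced word, this in turn means that $A$ is large.

So minimality says that every nonempty member of $\mathcal B$ is large. If $F_B$ is large and $\alpha F_B\subseteq X$, then $\alpha F_B$ is large too. By (5.1), minimality is therefore equivalent to hyper cofinality, and (2.2) gives the other formulation.

(ii) Let $A\in\mathcal B$ with $A\subseteq X_{g^{-1}}$. Then $\vartheta_g$ is the identity on $\widehat A$ exactly when $\theta_g(A')=A'$ for every $A'\subseteq A$ in $\mathcal B$. Since $\mathcal B$ separates the points of $X$, this means that $\theta_g$ is the identity on $A$.

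If that happens with $g\ne1$ and $A$ nonempty, then $A$ has no aperiodic point by (3.4.iii), so (L) fails by (5.1) and (2.3). Conversely, if $F_B=\{\gamma^\infty\}$, then it happens with $g=\gamma$ and $A=F_B$. $\square$
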